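\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newenvironment{enumeratea}{\begin{enumerate}[\upshape (a)]}{\end{enumerate}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BS}{\mathbf{BSR}}
\newcommand{\RG}{\mathbf{RG}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title[The subcritical envelope for bounded-size rules]{Bounded-size rules: The exact upper envelope of the largest subcritical component}
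\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a bounded-size rule on $n$ vertices with critical time $t_c$, Bhamidi, Budhiraja and Wang bounded the largest component by $B(\log n)^4/(t_c-t)^2$, simultaneously for all $t\le t_c-n^{-\gamma}$, where $\gamma<1/4$. We find the optimal bound of this kind for every rule, from any fixed positive time up to the critical window. Let $\ell=\log(n(t_c-t)^3)$ and let $\psi(t)$ be the exponential decay rate of the component size distribution. For nondecreasing $h$, the bound $(\ell-\frac52\log\ell+h(\ell))/\psi(t)$ holds at all these times with high probability if and only if $\int^\infty ue^{-h(u)}du<\infty$. We also compute the asymptotic probability that the largest component ever crosses a given curve, and obtain a Gumbel law for its maximal deviation over time. The proof uses a coupling with inhomogeneous random graphs, the characteristics of the associated coagulation equation, and a count of last exits based on the ballot theorem.
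\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In the Erd\H{o}s--R\'enyi process uniformly random edges are added one by one to the empty graph on $[n]=\{1,\dots,n\}$. After $nt/2$ steps the largest component has order $\log n$ if $t<1$ and order $n$ if $t>1$. The passage between these regimes was described by Bollob\'as \cite{Bol} and {\L}uczak \cite{Luc}. Answering a question of Achlioptas, Bohman and Frieze \cite{BF} showed that the transition can be delayed if at each step one may choose between two random edges. Spencer and Wormald \cite{SW} then analyzed the following class of rules for making this choice.

\medskip
\textbf{The bounded-size rule process $\{\BS(t)\}_{t\ge0}$.} Fix $K\ge1$, let $\Omega_K=\{1,\dots,K,\varpi\}$, and fix $F\subseteq\Omega_K^4$. The \emph{type} of a vertex is the size of its component if this is at most $K$, and is $\varpi$ otherwise. The graph $\BS(0)$ has vertex set $[n]$ and no edges. Every quadruple $(v_1,\dots,v_4)\in[n]^4$ carries an independent Poisson clock of rate $1/(2n^3)$. When it rings, the edge $v_1v_2$ is added if the vector of the four current types lies in $F$, and $v_3v_4$ is added otherwise. The Erd\H{o}s--R\'enyi and Bohman--Frieze processes can both be realized with $K=1$. Write $\CC_1(t)$ for the largest component of $\BS(t)$.

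\begin{Theorem}[Spencer and Wormald \cite{SW}]\label{thm:SW}
For each $k$ and $t$, the fraction of vertices of $\BS(t)$ in components of size $k$ converges in probability to a constant $x_k(t)$. There is $t_c\in(0,\infty)$ such that $\sum_kkx_k(t)$ is finite and increasing on $[0,t_c)$ and tends to infinity as $t\uparrow t_c$. With high probability (whp), $|\CC_1(t)|=O(\log n)$ for fixed $t<t_c$, and $|\CC_1(t)|=\Theta(n)$ for fixed $t>t_c$.
\end{Theorem}

The main theorem of Bhamidi, Budhiraja and Wang \cite{BBW} bounds the whole subcritical trajectory: for $\gamma\in(0,1/4)$ there is $B$ such that
\begin{equation}\label{eq:BBW}
\prob\Big\{|\CC_1(t)|\le \frac{B(\log n)^4}{(t_c-t)^2}\ \text{ for all }t\le t_c-n^{-\gamma}\Big\}\to1 .
\end{equation}
Our aim is to find the best possible statement of this form. Call a sequence $t_n<t_c$ \emph{admissible} if $n(t_c-t_n)^3\to\infty$, that is, if it stays below the critical window. Put
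\[
\psi(t)=-\limsup_{k\to\infty}\frac{\log x_k(t)}k,\qquad \ell=\ell(t)=\log\big(n(t_c-t)^3\big),
\]
\[
\Xi(t)=\psi(t)|\CC_1(t)|-\ell(t)+\tfrac52\log\ell(t).
\]
Riordan and Warnke \cite[Theorem 2.7]{RW} proved that at a \emph{single} admissible time $t_n$, within a small fixed distance of $t_c$, the variable $\Xi(t_n)$ is bounded in probability. Along the trajectory $\Xi$ takes much larger values, and our main result says exactly how large.

\begin{Theorem}[{\bf Optimal uniform bound}]\label{thm:main}
Fix $F\subseteq\Omega_K^4$, $t_0\in(0,t_c)$ and a nondecreasing function $h:[1,\infty)\to\mathbb R$. Let $E_n$ be the event that
\[
|\CC_1(t)|\le\frac{\ell(t)-\frac52\log\ell(t)+h(\ell(t))}{\psi(t)}\qquad\text{for all }t\in[t_0,t_n].
\]
\begin{enumeratea}
\item If $\int_1^\infty ue^{-h(u)}du<\infty$, then $\prob(E_n)\to1$ for every admissible $t_n$.
\item If $\int_1^\infty ue^{-h(u)}du=\infty$, then $\prob(E_n)\to0$ whenever $n(t_c-t_n)^3\to\infty$ sufficiently slowly.
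\item For every admissible $t_n\ge t_0$, we have $\sup_{t_0\le t\le t_n}\big|\psi(t)|\CC_1(t)|/\ell(t)-1\big|\to0$ in probability.
\end{enumeratea}
\end{Theorem}

For example, $(\ell-\frac12\log\ell+\beta\log\log\ell)/\psi$ is an upper bound throughout the subcritical regime if and only if $\beta>1$. We will see that $\psi(t)$ has order $(t_c-t)^2$ on $[t_0,t_c)$. Since $|\CC_1(t)|$ is monotone, it follows that \eqref{eq:BBW} holds with $\ell(t)$ in place of $(\log n)^4$, for all $t\in[0,t_n]$ and every admissible $t_n$.

The integral test comes from a formula for crossing probabilities. To state it we need a finer description of $x_k(t)$.

\begin{Theorem}[{\bf Tail of the size distribution}]\label{thm:tail}
The function $\psi$ is finite, positive and locally Lipschitz on $(0,t_c)$. There is $t_*\in[0,t_c)$ with the following properties.
\begin{enumeratea}
\item On $(t_*,t_c]$ the function $\psi$ is smooth, $\psi(t_c)=\psi'(t_c)=0<\psi''(t_c)$, and there is a smooth $\vartheta>0$ such that, locally uniformly,
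\[
x_k(t)=(1+O(1/k))\,\vartheta(t)k^{-3/2}e^{-\psi(t)k}.
\]
\item For $0<t<t_*$ we have $\sum_kkx_k(t)e^{\psi(t)k}<\infty$, so the expansion in \textup{(a)} fails.
\item If $K=1$ then $t_*=0$. There is a rule with $K=4$ and $t_*>0$.
\end{enumeratea}
\end{Theorem}

In \eqref{eq:chi} we define an explicit positive continuous function $\chi$ on $(t_*,t_c]$, with $\chi(t_c)=\vartheta(t_c)(\psi''(t_c)/2)^{3/2}$.

\begin{Theorem}[{\bf Crossing probabilities}]\label{thm:cross}
Fix $t_1\in(t_*,t_c)$ and let $I_n=[s_n,t_n]$, where $s_n\ge t_1$ and $t_n$ is admissible. Let $h_n\in C^1(I_n)$ satisfy
\begin{equation}\label{eq:hn}
\inf_{I_n}h_n\to\infty,\qquad \sup_{t\in I_n}\frac{h_n(t)+(t_c-t)|h_n'(t)|}{\ell(t)}\to0 .
\end{equation}
Then
\[
\prob\{\Xi(t)\le h_n(t)\text{ for all }t\in I_n\}=e^{-\Lambda_n}+o(1),\qquad
\Lambda_n=\int_{I_n}\frac{\chi(t)\ell(t)}{t_c-t}\,e^{-h_n(t)}dt .
\]
\end{Theorem}

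On time intervals of the kind appearing in \eqref{eq:BBW} this gives a limit law, with no restriction involving $t_*$.

\begin{Corollary}[{\bf Law of the maximum}]\label{cor:max}
Fix $t_0\in(0,t_c)$ and $\gamma\in(0,1/3]$, and let $t_n=t_c-n^{-\gamma+o(1)}$ be admissible. Then for every $y\in\mathbb R$,
\[
\prob\Big\{\sup_{t_0\le t\le t_n}\Xi(t)\le2\log\log n+y\Big\}\to\exp\Big(-\chi(t_c)\,\gamma\big(1-\tfrac32\gamma\big)e^{-y}\Big).
\]
\end{Corollary}

For the Erd\H{o}s--R\'enyi process, $\psi(t)=t-1-\log t$ and $\chi(t_c)=1/(4\sqrt\pi)$.

\subsection{Organization of the paper}
Section \ref{sec:disc} relates these results to earlier work and Section \ref{sec:not} fixes notation. Section \ref{sec:irg} compares $\BS$ with a family of inhomogeneous random graphs. Section \ref{sec:char} studies their limiting size distributions and proves Theorem \ref{thm:tail}. The other results are proved in Section \ref{sec:proofs}.

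\section{Discussion}\label{sec:disc}

\subsection{Subcritical bounded-size rules}
The bound \eqref{eq:BBW} was an input to the analysis of the critical window in \cite{BBW2}. At a single time, Sen \cite{Sen} reduced $(\log n)^4$ to $\log n$. His result reaches the critical window for the Bohman--Frieze rule and covers a rule-dependent range in general. Riordan and Warnke \cite{RW} obtained the single-time estimate quoted above. They also proved the expansion in Theorem \ref{thm:tail}(a) in a neighborhood of $t_c$ \cite[Theorem 2.9]{RW}, and estimates for small components, susceptibilities and the giant that hold at all steps simultaneously. Recently Kang and Riordan \cite{KR} studied the limit law of $\Xi$ at a single time, for the Bohman--Frieze rule and $t_c-t\gg n^{-1/4}(\log n)^{1/2}$. They ask for a proof of the expansion of $x_k$ using only differential equations. Section \ref{sec:char} gives one for $t\le t_c$.

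Single-time results do not determine the envelope, which depends on how long a component stays exceptionally large. To our knowledge the integral test, Theorem \ref{thm:cross} and Corollary \ref{cor:max} are new even for the Erd\H{o}s--R\'enyi process. Exceptional times for a different dynamics, in which the edges of a critical graph are resampled, were studied in \cite{RS}.

\subsection{The method}
The coupling in Lemma \ref{lem:couple} is that of \cite{BBW}. Generating function equations for bounded-size rules were used in \cite{KPS,DKP,RW}, and comparisons with perturbed branching processes in \cite{RW,JRW}. Grouping exceedances into clumps is a classical idea \cite{Pic,Ald}.

Two observations drive the proof. First, deleting a component from the approximating graph leaves a graph of exactly the same kind, with slightly smaller rates. Second, changes of order $n^{-1/3}$ in the rates are negligible everywhere below the critical window. A first moment estimate that tolerates such changes therefore gives all factorial moments. We obtain this estimate by counting the last times at which components are above the curve.

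\subsection{Open questions}
We do not determine the polynomial factor in $x_k(t)$ for $t\le t_*$, and for this reason Theorem \ref{thm:cross} is restricted to $(t_*,t_c)$. Also, Theorem \ref{thm:main}(c) identifies the \emph{lower} envelope only to first order.

\subsection{Connection to the discrete time system}
Whp, for all $t\in[t_0,t_c]$, the graph after $\lfloor nt/2\rfloor$ rounds lies between $\BS(t-n^{-2/5})$ and $\BS(t+n^{-2/5})$. For $t\le t_n$ such a shift changes $\ell$ by $o(1)$ and $\psi$ by a factor $1+o(1/\ell)$. Hence the results carry over to discrete time.

\section{Notation}\label{sec:not}
Throughout, $t_n$ is admissible and $\eps=\eps(t)=t_c-t$. We often omit the argument $t$. Limits are as $n\to\infty$, and error terms are uniform in $t$ over the range considered. Note that $\ell\to\infty$ uniformly for $t\le t_n$, and that
\[
n^{-1/3}=\eps e^{-\ell/3},\qquad n^{2/3}=\eps^{-2}e^{2\ell/3}.
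\]
Positive constants $c,C$ may change from line to line and may depend on the rule and other fixed parameters. We write $f\asymp g$ if $cg\le f\le Cg$, and $\|\cdot\|$ for the supremum norm on $[0,t_c]$. A dot denotes a time derivative.

\section{Inhomogeneous random graphs}\label{sec:irg}

\subsection{Evolution of components of size larger than $K$}
For $i\in\Omega_K$ let $\hat x_i(t)$ be the fraction of vertices of type $i$, and let $x_\varpi=1-\sum_{i\le K}x_i$. The functions $(x_i)_{i\in\Omega_K}$ solve a polynomial system of differential equations and are positive for $t>0$ \cite[Theorem 2.1]{SW}. By \cite[Lemma 4.2]{BBW}, whp $\max_i\|\hat x_i-x_i\|\le n^{-2/5}$.

Two given vertices of types $i,j$ are joined at rate $p_{ij}(\hat x(t))/n$, where
\[
p_{ij}(x)=\frac12\sum_{k,l\in\Omega_K}x_kx_l\big[\ind_F(i,j,k,l)+\ind_F(j,i,k,l)+\ind_{F^c}(k,l,i,j)+\ind_{F^c}(k,l,j,i)\big]\ge\frac{x_ix_j}2 .
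\]
A \emph{rate function} is a vector $\rr=((a_j)_{K<j\le2K},\,b,\,(c_j)_{1\le j\le K})$ of nonnegative continuous functions of time. We set $a_j=0$ and $c_j=0$ for other $j$. The rate function $\rr^0$ of the rule is
\[
a_k=\frac12\sum_{i+j=k,\ i,j\le K}p_{ij}(x)x_ix_j,\qquad b=p_{\varpi\varpi}(x),\qquad c_j=p_{j\varpi}(x)x_j .
\]
Its entries are smooth on $[0,\infty)$ and positive for $t>0$. All rate functions below are bounded by a fixed constant. For a constant $D$ let
\[
\RR_n(D)=\{\rr:\|\rr-\rr^0\|\le Dn^{-1/3}\},\qquad \rr_D^\pm=(\rr^0\pm Dn^{-1/3})\vee0 .
\]

The process $\RG(t)=\RG(t;\rr)$, $t\le t_c$, starts with no vertices and has three kinds of transitions. A connected block of $j$ new vertices \emph{immigrates} at rate $na_j$. A connected block of $j$ new vertices \emph{attaches} to each existing vertex at rate $c_j$. Each pair of vertices is \emph{linked} at rate $b/n$. Only the partition into components will matter, and we write $G\subset G'$ if every component of $G$ is contained in a component of $G'$. Let $\BS^*(t)$ be the union of the components of $\BS(t)$ of size greater than $K$.

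\begin{Lemma}[cf.\ {\cite[Lemma 4.4]{BBW}}]\label{lem:couple}
There is a coupling in which whp $\RG(t;\rr_1^-)\subset\BS^*(t)\subset\RG(t;\rr_1^+)$ for all $t\le t_c$. If $\rr\le\rr'$, there is a coupling with $\RG(t;\rr)\subset\RG(t;\rr')$ for all $t$.
\end{Lemma}

\begin{proof}
The process $\BS^*$ has the same three kinds of transitions. Its rates are given by the formulas for $\rr^0$ with $\hat x$ in place of $x$, up to an error $O(1/n)$ in $a_k$ from pairs inside one component. Whp they lie between $\rr_1^-$ and $\rr_1^+$ on $[0,t_c]$. While this holds and the vertex sets are nested, each possible transition has ordered rates in the three processes. Perform it in all three at the smallest rate, in the upper two at the difference of the two smaller rates, and in the top one alone at the remaining rate. This preserves the inclusions. If the order of the rates fails, continue independently. The second statement is proved in the same way.
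\end{proof}

\subsection{Deleting a component}
A \emph{family} is an immigrant block together with all blocks attached to it, directly or through earlier attachments. Its size is a path $w$, equal to $0$ before the immigration. Let $\mathsf P_{s,j}$ be the law of the path that starts from $j$ at time $s$ and jumps from $k$ to $k+i$ at rate $kc_i$. This is a branching process with bounded rates and jumps. The families form a Poisson process with intensity $n\mu^\rr$, where
\[
\mu^\rr(dw)=\sum_j\int_0^{t_c}a_j(s)\mathsf P_{s,j}(dw)\,ds .
\]
Given the families, $w$ and $w'$ are linked by time $t$ with probability $1-e^{-\kappa_t(w,w')/n}$, independently over pairs, where $\kappa_t(w,w')=\int_0^tbww'\,du$. Thus $\RG(t)$ is an inhomogeneous random graph on the families.

\begin{Lemma}\label{lem:tilt}
Let $\nu$ be a finite measure on $[0,t_c]$ with no atoms except possibly at $t_c$. Then $e^{-\int w\,d\nu}\mu^\rr(dw)=\mu^{\rr'}(dw)$ for a rate function $\rr'\le\rr$ with the same $b$ and with $\|\rr'-\rr\|\le C\nu([0,t_c])$.
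\end{Lemma}

\begin{proof}
Let $\varphi(s)=\int e^{-\int w\,d\nu}\mathsf P_{s,1}(dw)$. This function is continuous and $1-C\nu([0,t_c])\le\varphi\le1$. By the branching property the same integral under $\mathsf P_{s,k}$ equals $\varphi(s)^k$. By the Markov property, the normalized tilted law therefore jumps from $k$ to $k+i$ at rate $kc_i\varphi^{k+i}/\varphi^k$. Take $a_j'=a_j\varphi^j$ and $c_j'=c_j\varphi^j$.
\end{proof}

We regard a component $\CC$ of $\RG(t)$ as carrying its history up to time $t$. Let $w_\CC(u)$ be the total size of its families at time $u$. Let $\rr_\CC$ be given by Lemma \ref{lem:tilt} with $\nu(du)=n^{-1}b(u)w_\CC(u)\ind_{\{u\le t\}}du$. Then $\rr_\CC=\rr$ after time $t$, and
\begin{equation}\label{eq:rC}
\rr_\CC\le\rr,\qquad\|\rr_\CC-\rr\|\le C|\CC|/n .
\end{equation}
The \emph{remainder} is the process formed by the families outside $\CC$ and the links among them. Let $\prob_\CC$ be the following law. Up to time $t$ the process consists of $\CC$ and a copy of $\RG(\cdot\,;\rr_\CC)$, with no links between them. Afterwards it evolves with rates $\rr$.

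\begin{Lemma}\label{lem:palm}
For measurable $f\ge0$, with sums over the components of $\RG(t;\rr)$,
\[
\E\sum_\CC f(\CC,\RG)=\E\sum_\CC\E_\CC f(\CC,\RG).
\]
\end{Lemma}

\begin{proof}
By the multivariate Mecke formula \cite[Theorem 4.4]{LP}, the expected sum over finite sets of families is an integral over extra families inserted into an independent copy of the process. The extra families form a component $\CC$ if they are connected at time $t$ and have no link to the copy by then. Each family $w$ of the copy avoids such links independently, with probability $e^{-\kappa_t(w_\CC,w)/n}$. Given that all of them do, they form a Poisson process with intensity $ne^{-\kappa_t(w_\CC,w)/n}\mu^\rr(dw)=n\mu^{\rr_\CC}(dw)$. The other links, and the growth of the extra families after time $t$, are not affected by the conditioning.
\end{proof}

\subsection{Comparison with the limiting densities}
Define $m(t)$ and $\rho_k(t)=\rho_k(t;\rr)$, with zero initial values, by $\dot m=\sum_jja_j+m\sum_jjc_j$ and
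\begin{equation}\label{eq:ode}
\dot\rho_k=ka_k+k\sum_{j<k}c_j\rho_{k-j}+\frac{kb}2\sum_{i+j=k}\rho_i\rho_j-kq\rho_k,\qquad q=\sum_jc_j+bm .
\end{equation}
These functions are nonnegative, and $\rho_k=0$ for $k\le K$. For $\rr^0$ these are the equations of \cite{SW}, so $m=x_\varpi$ and $\rho_k=x_k$ for $k>K$. Put $\bar\rho_k=m-\sum_{j<k}\rho_j$. Let $M_k(t;\rr)$ be the number of vertices of $\RG(t;\rr)$ in components of size at least $k$.

\begin{Lemma}\label{lem:sandwich}
Both $\E M_k(t;\rr)$ and $\bar\rho_k(t;\rr)$ are nondecreasing in $t$ and in $\rr$. For every $D$ there is $D'$ such that for $\rr\in\RR_n(D)$ and all $k$,
\[
\ind_{\{k\le n^{2/3}\}}\,\bar\rho_k(t;\rr_{D'}^-)\le n^{-1}\E M_k(t;\rr)\le\bar\rho_k(t;\rr_{D'}^+).
\]
\end{Lemma}

\begin{proof}
By the Mecke formula, $n^{-1}\E M_k$ is the integral against $w(t)\mu^\rr(dw)$ of the probability that an extra family $w$ lies in a component of size at least $k$. Consider also the branching process in which $w$ has weight $w(t)$ and a Poisson process of children with intensity $\kappa_t(w,w')\mu^\rr(dw')$. Let $\beta_k(\rr)$ be the corresponding integral of the probability that its total weight is at least $k$.

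Explore the component one family at a time. If the families already explored have total path $\tilde w$, the new neighbors of the next family $w$ are Poisson with intensity
\[
n\big(1-e^{-\kappa_t(w,w')/n}\big)e^{-\kappa_t(\tilde w,w')/n}\mu^\rr(dw').
\]
This is at most $\kappa_t(w,w')\mu^\rr(dw')$. While fewer than $k$ vertices have been found, it is at least $\kappa_t(w,w')e^{-Ckw'(t_c)/n}\mu^\rr(dw')$, since $1-e^{-x}\ge xe^{-x}$. Lemma \ref{lem:tilt} gives
\[
\beta_k(\rr')\le n^{-1}\E M_k(t;\rr)\le\beta_k(\rr),\qquad\|\rr'-\rr\|\le Ck/n .
\]

To identify $\beta_k$, fix $\rr$ and $k$ and let $n\to\infty$. The lower branching process is a thinning of the upper one with retention probabilities tending to $1$, and weight $k$ is reached by finitely many individuals. Hence $n^{-1}\E M_k\to\beta_k(\rr)$. On the other hand, the total number of vertices and the numbers in components of each size $j<k$ form a density dependent Markov chain, whose limiting drift is that of $(m,(\rho_j)_{j<k})$. The total has second moment $O(n^2)$, so the law of large numbers for such chains \cite[Chapter 11]{EK} gives $n^{-1}\E M_k\to\bar\rho_k$. Thus $\beta_k=\bar\rho_k$ for every rate function. Monotonicity follows from Lemma \ref{lem:couple} and passes to the limit.
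\end{proof}

\section{Characteristics and perturbation estimates}\label{sec:char}

\subsection{Preliminary lemmas}
Let $G(t,z)=\sum_k\rho_k(t)z^k$ and $\Gamma_0=\sum_jc_j(z^j-1)$. For $i\ge1$ let $A_i=\sum_jj^ia_jz^j$ and $\Gamma_i=\sum_jj^ic_jz^j$. Then \eqref{eq:ode} reads
\[
\partial_tG=A_1+\Gamma_1G+[\Gamma_0+b(G-m)]\,z\partial_zG .
\]
Its characteristics $z(t,\zeta)$, $g(t,\zeta)$ solve
\begin{equation}\label{eq:char}
\dot z=-z[\Gamma_0+b(g-m)],\qquad\dot g=A_1+\Gamma_1g,\qquad z(0)=\zeta,\quad g(0)=0 .
\end{equation}
For $\zeta\ge0$ they do not explode, since $z,g\ge0$, $\dot z\le qz$, and the second equation is linear in $g$. They are analytic in $\zeta$ and, with their $\zeta$-derivatives, locally Lipschitz in $(t,\rr)$. For every $\rr$ we have $z(t,1)=1$ and $g(t,1)=m(t)$.

Since $z(t,0)=0$ and $\partial_\zeta z(t,0)>0$, near $0$ we can express $g$ as an analytic function of $z$. Its Taylor coefficients solve the triangular system \eqref{eq:ode}. Hence $g(t,\zeta)=G(t,z(t,\zeta))$ for small $|\zeta|$.

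Put $\sD=\zeta\partial_\zeta$, $P=\sD\log z$, $Q=\sD g$, $S=Q/P$ and $V=P\,\sD Q-Q\,\sD P$. Initially $P=1$ and $Q=S=V=0$. Differentiating \eqref{eq:char} gives
\begin{gather}
\dot P=-\Gamma_1P-bQ,\qquad\dot Q=(A_2+\Gamma_2g)P+\Gamma_1Q,\label{eq:PQ}\\
\dot S=A_2+\Gamma_2g+2\Gamma_1S+bS^2,\label{eq:S}\\
\dot V=(A_3+\Gamma_3g)P^3+3\Gamma_2P^2Q.\label{eq:V}
\end{gather}
From now on, deterministic quantities refer to $\rr^0$ unless another rate function is specified. For $\zeta>0$ let $\tau(\zeta)\in(0,\infty]$ be the first zero of $P(\cdot,\zeta)$.

\begin{Lemma}\label{lem:char}
\begin{enumeratea}
\item For any $\rr$, suppose $\partial_\zeta z(t,\cdot)>0$ on $[0,\zeta]$. Then $z=z(t,\zeta)$ is less than the radius of convergence of $G(t,\cdot)$, and $G(t,z)=g(t,\zeta)$ and $\sum_kk\rho_k(t)z^k=S(t,\zeta)$.
\item If $\tau(\zeta)<\infty$, then $Q>0$, $\dot P<0$ and $\sD P<0$ at $(\tau(\zeta),\zeta)$. The function $\tau$ is nonincreasing, and is smooth with negative derivative where it is finite. Moreover $\tau(1)=t_c$.
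\item For $\rr\in\RR_n(D)$, $t\le t_n$ and large $n$, part \textup{(a)} applies with $\zeta=1$. In particular $\bar\rho_k=\sum_{j\ge k}\rho_j$.
\end{enumeratea}
\end{Lemma}

\begin{proof}
(a) The function $g\circ z^{-1}$ continues $G(t,\cdot)$ analytically along $[0,z(t,\zeta)]$. By Pringsheim's theorem, a power series with nonnegative coefficients is singular at its radius of convergence. The claims follow.

(b) By \eqref{eq:PQ} and \eqref{eq:V}, $Q$ and $V$ are positive on $(0,\tau]$. At $\tau$ we have $\dot P=-bQ$ and $V=-Q\,\sD P$, which gives the signs. By the implicit function theorem the set $\{\tau<\infty\}$ is open and $\tau'<0$ on it. An interval of this set has no finite right endpoint, since the equation $P(\tau(\zeta),\zeta)=0$ passes to the limit. So $\tau$ is nonincreasing. By (a), $\sum_{k>K}kx_k(t)=S(t,1)$ for $t<\tau(1)$. This is continuous, and explodes at $\tau(1)$ if $\tau(1)<\infty$. Theorem \ref{thm:SW} now gives $\tau(1)=t_c$.

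(c) On $[0,t_c]\times[0,1]$ the function $\partial_\zeta z$ vanishes only at $(t_c,1)$, and by (b) it is at least $c\eps$. Replacing $\rr^0$ by $\rr$ changes it by $O(n^{-1/3})=o(\eps)$.
\end{proof}

Define
\[
t_*=\lim_{\zeta\to\infty}\tau(\zeta),\qquad\zeta_t=\tau^{-1}(t)\quad\text{for }t\in(t_*,t_c].
\]

We will also run characteristics backwards. Fix $t$, and for small $\xi$ let $Z_s(\xi)=z(s,\zeta)$, where $z(t,\zeta)=\xi$. With $\pi_j=c_j+b\rho_j$, equation \eqref{eq:char} gives, for $s\le t$,
\begin{align}
Z_s&=\xi e^{-\int_s^tq}+\int_s^te^{-\int_s^uq}\sum_j\pi_j(u)Z_u^{j+1}\,du,\label{eq:Z}\\
G(t,\xi)&=G(s,Z_s)+\int_s^t(A_1+\Gamma_1G)(u,Z_u)\,du.\label{eq:GZ}
\end{align}
By induction on the degree, \eqref{eq:Z} shows that $Z_s(\xi)$ has nonnegative Taylor coefficients. We let $Z_s$ denote this power series. Both identities then hold in $[0,\infty]$ for all $\xi\ge0$.

\subsection{Perturbation estimates above $t_*$}

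\begin{Proposition}\label{prop:exp}
For $t\in(t_*,t_c]$ we have $\psi(t)=\log z(t,\zeta_t)$. Let $\vartheta(t)$ be the value of $Q/\sqrt{-2\pi\sD P}$ at $(t,\zeta_t)$, and fix $t_1>t_*$. Uniformly for $t\in[t_1,t_c]$ and sufficiently small $\delta=\|\rr-\rr^0\|$,
\[
\rho_k(t;\rr)=\big(1+O(k^{-1}+\delta)\big)\vartheta(t)k^{-3/2}e^{-\tilde\psi k},
\]
where $\tilde\psi=\tilde\psi(t,\rr)$ satisfies $|\tilde\psi-\psi(t)|\le C\delta(\eps+\delta)$.
\end{Proposition}

\begin{proof}
By compactness it suffices to work near $(t,\rr^0)$ for one $t$. Write $f=z(t,\cdot)$ and $R=f(\zeta_t)$. A star marks quantities evaluated along the characteristic from $\zeta_t$.

\smallskip
\noindent\textbf{Step 1: continuation across the circle.} By Pringsheim's theorem, as in Lemma \ref{lem:char}(a), the series $Z_s(\xi)$ converge for $|\xi|<R$. Positivity of the coefficients gives $|Z_s|\le z^*(s)$ and $|G(s,Z_s)|\le g^*(s)$. By analytic continuation in $\xi$, the pair $(Z_s,G(s,Z_s))$ solves \eqref{eq:char}, and $S(s)=\sum_kk\rho_k(s)Z_s^k$ solves \eqref{eq:S}. Also $|S|\le S^*$, which is finite on $[0,t)$.

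Fix $\eta>0$. We claim that $S$ is bounded on $[0,t]$, uniformly over $|\xi|<R$ with $\operatorname{Re}\xi\le R-\eta$. The velocities of $Z_s$ and $z^*$ are bounded. So there are $s_1\in(0,t)$ and $\eta'>0$ such that $\operatorname{Re}Z_s\le z^*(s)-\eta/2$, and hence $\operatorname{Re}\Gamma_1\le\Gamma_1^*-\eta'$, on $[s_1,t]$. Almost everywhere on this interval,
\[
\tfrac d{ds}|S|\le A_2^*+\Gamma_2^*g^*+2(\Gamma_1^*-\eta')|S|+b|S|^2 .
\]
The function $U=1/S^*$ solves $\dot U=-b-2\Gamma_1^*U-(A_2^*+\Gamma_2^*g^*)U^2$, is positive on $[s_1,t)$, and vanishes at $t$. Let $\tilde U$ solve this equation with $\Gamma_1^*-\eta'$ in place of $\Gamma_1^*$ and with $\tilde U(s_1)=U(s_1)$. The difference $\tilde U-U$ solves a linear equation with source $2\eta'U$, so $\tilde U>0$ on all of $[s_1,t]$. By comparison $|S|\le1/\tilde U$, which proves the claim.

Differentiating the equation for $Z_s$ in $\xi$ gives
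\[
Z_0'(\xi)=\exp\int_0^t\big[\Gamma_0+b(G-m)+\Gamma_1+bS\big]\,ds .
\]
So $Z_0'$ is bounded on the same set, and $Z_0$ has a limit at each point $\xi\ne R$ of the circle $|\xi|=R$. The characteristic from this limit exists on $[0,t]$, being a limit of uniformly bounded ones, and $f'=1/Z_0'$ does not vanish there. Thus $Z_0$ continues analytically across each such point, as a branch of $f^{-1}$.

\smallskip
\noindent\textbf{Step 2: the singularity.} Let $\tilde f,\tilde g$ be the functions $z,g$ for a time and a rate function close to $(t,\rr^0)$. Since $f'(\zeta_t)=0>f''(\zeta_t)$, the function $\tilde f$ has a unique critical point $\tilde\zeta$ near $\zeta_t$, and it is real. Put $\tilde R=e^{\tilde\psi}=\tilde f(\tilde\zeta)$. We can write $1-\tilde f/\tilde R=\tilde u^2$, where $\tilde u$ is conformal in a fixed disc about $\zeta_t$ and decreasing on the real axis. Then $\tilde u^{-1}\big((1-\xi/\tilde R)^{1/2}\big)$ is a branch of $\tilde f^{-1}$ on $\{|\xi-R|\le2r\}\setminus[\tilde R,\infty)$, for some fixed small $r>0$. In the unperturbed case it continues $Z_0$.

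By Step 1 there is $r'\in(0,r)$ such that $Z_0$ is analytic near the compact set $\{|\xi|\le R+r',\ |\xi-R|\ge r\}$. On this set the implicit function theorem gives a branch of $\tilde f^{-1}$ uniformly close to $Z_0$. By local uniqueness it vanishes at $0$ and agrees with the first branch on the overlap. Composing with $\tilde g$, we find that the perturbed generating function is analytic in $\{|\xi|<R+r'\}\setminus[\tilde R,\infty)$. There it equals
\[
g_0-g_1(1-\xi/\tilde R)^{1/2}+g_2(1-\xi/\tilde R)+O\big(|1-\xi/\tilde R|^{3/2}\big)
\]
with a uniform error, where $g_1$ is the perturbed value of $Q\sqrt{-2/\sD P}$ at $\tilde\zeta$. By the transfer theorem \cite[Theorem VI.3 and Lemma IX.2]{FS}, such an error term has $k$th coefficient $O(k^{-5/2}\tilde R^{-k})$, uniformly. Hence the perturbed density is $(1+O(1/k))\,g_1(2\sqrt\pi)^{-1}k^{-3/2}\tilde R^{-k}$. In particular $\psi(t)=\log R$.

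\smallskip
\noindent\textbf{Step 3: dependence on the rates.} Compare $\rr$ and $\rr^0$ at the same time $t$. Then $\tilde\zeta-\zeta_t=O(\delta)$ and $g_1/(2\sqrt\pi)=\vartheta(t)+O(\delta)$. The function $\log\tilde f-\log f$ vanishes at $1$ and has derivative $O(\delta)$, while $\zeta_t-1=O(\eps)$. Since $f'(\zeta_t)=0$,
\[
\tilde\psi-\psi=(\log\tilde f-\log f)(\tilde\zeta)+\log f(\tilde\zeta)-\log f(\zeta_t)=O(\delta(\eps+\delta))+O(\delta^2).\qedhere
\]
\end{proof}

By Lemma \ref{lem:char}(b), $\zeta_t$ is smooth and $\zeta_t-1\asymp\eps$ near $t_c$. Expanding $0=\log z(t,1)$ about the nondegenerate maximum $\zeta_t$ gives $\psi\asymp\eps^2$. This proves Theorem \ref{thm:tail}(a).

On $(t_*,t_c)$ define
\begin{equation}\label{eq:chi}
\alpha=\sum_jj\pi_j=\sum_jjc_j+bS(t,1),\qquad v=-\frac{\psi'}\psi,\qquad\chi=\frac{(v-\alpha)\,\vartheta\,\psi^{3/2}}{\eps^2}.
\end{equation}
Here $\alpha$ will be the mean relative growth rate of a large component, and $v$ that of the curve. Since $P(t,\zeta_t)=0$, equation \eqref{eq:char} gives $-\psi'=\sum_j\pi_j(e^{j\psi}-1)$, so $v>\alpha$. Since $\dot P=-bQ$ at $(t_c,1)$, we have $\eps\alpha\to1$ as $t\uparrow t_c$, whereas $\eps v\to2$. Consequently
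\begin{equation}\label{eq:smooth}
\psi/\eps^2,\ \ \eps S(t,1),\ \ \eps\alpha,\ \ \eps v,\ \ \eps(v-\alpha),\ \ \chi\quad\text{are smooth and positive on }(t_*,t_c],
\end{equation}
and $\chi(t_c)$ has the value stated in Section \ref{sec:intro}.

\subsection{Estimates at all subcritical times}
Let $\zeta\ge1$ and $s<\tau(\zeta)$. Then $z\ge1$ and $g\ge m$, because $P,Q\ge0$ on $[1,\zeta]$. Hence $\dot z\le-c_1z(z-1)$, and also $\dot S\ge bS^2$. Integrating,
\begin{equation}\label{eq:apriori}
1-\frac1{z(s,\zeta)}\le\exp\Big(-\int_0^sc_1\Big),\qquad S(s,\zeta)\le\Big(\int_s^{\tau(\zeta)}b\Big)^{-1}.
\end{equation}

\begin{Lemma}\label{lem:all}
For $0<t<t_c$,
\begin{equation}\label{eq:sup}
e^{\psi(t)}=\sup\{z(t,\zeta):\zeta\ge1,\ \tau(\zeta)>t\}\in(1,\infty).
\end{equation}
The following hold uniformly on any compact interval $J\subset(0,t_c)$.
\begin{enumeratea}
\item $\psi$ is Lipschitz.
\item $\rho_k\le Ck^{-1/2}e^{-\psi k}$. If $J\subset(0,t_*)$, then $\sum_kk\rho_ke^{\psi k}\le C$.
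\item $k^{-1}\log\bar\rho_k\to-\psi$ as $k\to\infty$.
\item For fixed $D$ and $\eta\in(0,1)$ and large $n$, $|\bar\rho_k(t;\rr_D^\pm)-\bar\rho_k(t)|\le Cn^{-1/3}e^{-(1-\eta)\psi k}$.
\end{enumeratea}
\end{Lemma}

\begin{proof}
Call the supremum $\bar z$. It exceeds $1$ by Lemma \ref{lem:char}(b) and is finite by \eqref{eq:apriori}. For $t>t_*$, \eqref{eq:sup} follows from Proposition \ref{prop:exp}. Let $t\le t_*$, so that every $\zeta\ge1$ is allowed. Lemma \ref{lem:char}(a) gives $e^\psi\ge\bar z$. Suppose that $G(t,\xi)<\infty$ for some $\xi>\bar z$. By \eqref{eq:GZ}, $Z_s(\xi)$ is finite for $0<s\le t$. By \eqref{eq:Z}, both $Z_s(\xi)$ and $z(s,\zeta)$ solve
\[
\tfrac d{ds}(1/Z)=\sum_j\pi_jZ^{j-1}-q/Z,
\]
whose right side increases with $Z$. So $1/z(s,\zeta)-1/Z_s(\xi)$, which is positive at $s=t$, can only grow as $s$ decreases. Letting $s\downarrow0$ gives $1/\zeta\ge1/\bar z-1/\xi>0$ for all $\zeta\ge1$, a contradiction. This proves \eqref{eq:sup}.

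(a) Let $\min J=3s_0$, and consider $\zeta\ge1$ with $\tau(\zeta)\ge3s_0$. By \eqref{eq:apriori}, $z\le C$ on $[s_0,\tau]$. Since $g$ increases in time and $\int_{s_0}^{2s_0}b(g-m)\le\log z(s_0)$, we have $g(s_0)\le C$. By \eqref{eq:char}, $g$ and $|\dot z/z|$ are then at most $C$ on $[s_0,\tau]$. Above $t_*$ this bounds $\psi'=(\dot z/z)(t,\zeta_t)$. Up to $t_*$, it makes $\psi$ a supremum of uniformly Lipschitz functions. Finally, \eqref{eq:sup} shows that $\psi$ is nonincreasing and lower semicontinuous, hence right continuous at $t_*$.

(b) Let $t\in J$ and $\tau(\zeta)>t$. By \eqref{eq:apriori}, $Q(2s_0)\le CP(2s_0)$. The linear system \eqref{eq:PQ} has bounded coefficients after $s_0$, so $Q(t)\le CP(2s_0)$. As $P$ decreases in time, \eqref{eq:V} gives
\[
V(t)\ge\int_{s_0}^{2s_0}A_3P^3\ge cP(2s_0)^3\ge cQ(t)^3 .
\]
Regard $S=\sum_kk\rho_k(t)e^{\theta k}$ as a function of $\theta=\log z\in[0,\psi)$. Then $dS/d\theta=V/P^3\ge cS^3$, and so $S\le C(\psi-\theta)^{-1/2}$. Taking $\theta=\psi-1/k$ proves the first bound. The second follows from \eqref{eq:apriori} on letting $\zeta\to\infty$.

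(c) The upper bound follows from (b). Fix $0<s<t$, and put $\hat\rho_k(u)=e^{\|q\|k(u-s)}\rho_k(u)$ and $\beta(u)=\frac12\int_s^ub$. By \eqref{eq:ode}, the derivative of $\hat\rho_k$ is at least $\frac{kb}2\sum_{i+j=k}\hat\rho_i\hat\rho_j$. Induction on $i$ gives $\hat\rho_{ik}(u)\ge\rho_k(s)^i\beta(u)^{i-1}$ for $u\ge s$. Hence
\[
\liminf_{j\to\infty}j^{-1}\log\bar\rho_j(t)\ge k^{-1}\log\big(\rho_k(s)\beta(t)\big)-\|q\|(t-s).
\]
Take the limit superior in $k$ and let $s\uparrow t$. The convergence is uniform because $\bar\rho_k$ is monotone in $t$ and $\psi$ is continuous.

(d) Fix $t'\in J$ and $\xi\in(e^{(1-\eta)\psi(t')},e^{\psi(t')})$. By \eqref{eq:sup}, Lemma \ref{lem:char}(a) and the implicit function theorem,
\[
\sum_k\bar\rho_k(t;\rr)(\xi^k-\xi^{k-1})=G(t,\xi;\rr)-G(t,1;\rr)
\]
is Lipschitz in $\rr$ near $\rr^0$, uniformly for $t$ near $t'$. When $\rr^0$ is replaced by $\rr_D^+$ or by $\rr_D^-$, all terms move in the same direction. So each moves by $O(n^{-1/3})$. Conclude by compactness.
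\end{proof}

\subsection{Proof of Theorem \ref{thm:tail}}
Only part (c) remains. Let $K=1$, so that $a_2(0)=1/2$, and suppose $0<t<t_*$. By \eqref{eq:apriori}, $g(s)\le g(t)\le S(t)\le C$ for $s\le t$, uniformly in $\zeta\ge1$. Thus $\frac d{ds}(1/z)=[c_1(z-1)+b(g-m)]/z\le C$. Now \eqref{eq:S} gives $S(t)\ge c\int_0^t(\zeta^{-1}+Cs)^{-2}ds$, which is unbounded in $\zeta$. This contradiction shows that $t_*=0$.

Now let $K=4$. Give an edge with end types $i,j$ the cost $0$ if $\{i,j\}=\{1,\varpi\}$, the cost $i+j$ if $i,j\le4$, and infinite cost otherwise. The rule takes the cheaper edge, and the first one in a tie. Let $f_d(s)$ be the limiting probability that a random edge has cost at least $d$, and let $x_{\ge d}=1-\sum_{i<d}x_i$. An edge of cost at least $d$ is added only if both offered edges have such a cost. So for $2\le d\le5$ we have $\dot x_{\ge d}\le C(f_d^2+x_\varpi)$ and $x_\varpi\le x_{\ge d}$, whence $x_{\ge d}(s)=O(\int_0^sf_d^2)$. Starting from $x_{\ge2}=O(s)$, we obtain in turn, as $s\downarrow0$,
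\begin{align*}
f_3&\le2x_{\ge2}=O(s),&x_{\ge3}&=O(s^3),\\
f_4&\le x_{\ge2}^2+2x_{\ge3}=O(s^2),&x_{\ge4}&=O(s^5),\\
f_5&\le2x_{\ge2}x_{\ge3}+2x_{\ge4}=O(s^4),&x_\varpi&=O(s^9),\\
f_6&\le x_{\ge3}^2+2x_{\ge2}x_{\ge4}+2x_\varpi=O(s^6).
\end{align*}
Therefore $a_5=O(s^8)$ and $a_6,a_7,a_8=O(s^{12})$, while $c_1=2+O(s)$ and $c_2,c_3,c_4=O(s^9)$.

The following bounds are uniform in $\zeta\ge1$ and $s<\tau(\zeta)$. By \eqref{eq:apriori}, $z\le1/(2s)+O(1)$. So $\Gamma_1,\Gamma_2\le1/s+O(1)$ and $A_1,A_2=O(s^3)$. Then \eqref{eq:char} gives $g(s)\le C\int_0^su^3(s/u)\,du=O(s^4)$. As long as $S\le1$, \eqref{eq:S} gives $S(s)\le C\int_0^su^3(s/u)^2du=O(s^4)$. Hence $S$ cannot explode before some positive time independent of $\zeta$, and $t_*>0$.\qed

\section{Proof of the main results}\label{sec:proofs}

Fix $t_1\in(t_*,t_c)$. In Sections \ref{sec:one}--\ref{sec:cross} all times lie in $[t_1,t_n]$, and all estimates concern $\RG(\cdot\,;\rr)$, \emph{uniformly over $\rr\in\RR_n(D)$, for every fixed $D$}. Superscripts $\pm$ on rates and densities refer to $\rr_{D'}^\pm$ with $D'$ a sufficiently large constant. For these rate functions the exponent in Proposition \ref{prop:exp} satisfies
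\begin{equation}\label{eq:psit}
\tilde\psi=\psi\,\big(1+O(e^{-\ell/3})\big).
\end{equation}

\subsection{Large components at one time}\label{sec:one}

\begin{Lemma}\label{lem:one}
For integers $k$ with $\ell/2\le\psi k\le2\ell$ and for $i\in\{0,1,2\}$, summing over the components of $\RG(t)$,
\[
\E\sum_{|\CC|\ge k}(|\CC|/k)^i=(1+o(1))\frac{n\vartheta k^{-5/2}e^{-\psi k}}{1-e^{-\psi}} .
\]
The expected number of components with more than $n^{2/3}$ vertices is $o(1)$.
\end{Lemma}

\begin{proof}
We have $k\le n^{2/3}$, $\psi k\to\infty$ and, by \eqref{eq:psit}, $(\tilde\psi-\psi)k\to0$. Summing the expansion in Proposition \ref{prop:exp} gives $\bar\rho_k^\pm\sim\vartheta k^{-3/2}e^{-\psi k}/(1-e^{-\psi})$. Lemma \ref{lem:sandwich} now gives the case $i=1$. By the same lemma, for fixed $\eta\in(0,1)$ the components of size at least $(1+\eta)k$ contribute at most $nk^{-2}\sum_{j\ge(1+\eta)k}j\rho_j^+$ to each of the three sums. This is $O(e^{-\eta\ell/3})$ times the main term, so the cases $i=0,2$ follow. The last expectation is at most $n^{1/3}\sum_{j>n^{2/3}}\rho_j^+\le C\exp(-\psi n^{2/3}/2)\to0$.
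\end{proof}

\subsection{The future of a large component}
Let $I_n$ and $h_n$ be as in Theorem \ref{thm:cross}, and put $H=\ell-\frac52\log\ell+h_n$. By \eqref{eq:hn},
\begin{equation}\label{eq:H}
H\sim\ell,\qquad H'=o(\ell/\eps).
\end{equation}
The \emph{score} of a component $\CC$ of $\RG(t)$ is $\psi(t)|\CC|-H(t)$. Let $X(u)$ be the size of the component containing $\CC$ at time $u\ge t$. Let $\EE$ be the event that, during $[t,t_n]$, the score of this component never exceeds its value at time $t$.

\begin{Lemma}\label{lem:escape}
Uniformly over $t\in I_n$ and components $\CC$ whose score lies in a fixed bounded set,
\[
-o(1)\le\prob_\CC(\EE)-\Big(1-\frac{\alpha(t)}{v(t)}\Big)\le o(1)+C\Big(\frac{\eps(t)}{(t_n-t)\,\ell(t)}\Big)^{1/2}.
\]
\end{Lemma}

\begin{proof}
Let $k=|\CC|$, let $y$ be the score, and put $B=(H+y)/\psi$. Then $\EE=\{X\le B\text{ on }[t,t_n]\}$, and
\begin{equation}\label{eq:B}
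B(t)=k,\qquad B\sim\ell/\psi=o(n^{2/3}),\qquad B'/B=v+o(1/\eps).
\end{equation}

\noindent\textbf{Step 1: jump rates.} At time $u$, the process $X$ jumps by at least $j$ at rate $X[\sum_{i\ge j}c_i+bM/n]$, where the rates are those of $\rr$ and $M$ counts the vertices in other components of size at least $j$. We work in the smaller filtration generated by the history of the component containing $\CC$. There $M$ is replaced by its conditional expectation. By Lemma \ref{lem:palm} applied at time $u$, and by \eqref{eq:rC}, this equals $\E M_j(u;\rr')$ for some $\rr'$ with $\|\rr'-\rr\|\le CX/n$. So by Lemma \ref{lem:sandwich}, while $X\le B$ the rate lies between $X\bar\pi_j^-$ and $X\bar\pi_j^+$, where
\[
\bar\pi_j^+=\sum_{i\ge j}c_i^++b^+\bar\rho_j^+,\qquad
\bar\pi_j^-=\ind_{\{j\le n^{2/3}\}}\Big(\sum_{i\ge j}c_i^-+b^-\bar\rho_j^-\Big).
\]
We have
\begin{equation}\label{eq:mom}
\sum_jje^{j\psi/2}\bar\pi_j^+=O(\eps^{-3}),\qquad\sum_j\bar\pi_j^\pm=(1+o(1))\alpha .
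\end{equation}
Indeed, the first sum is $O(\sum_jj^{1/2}e^{-j\psi/3})$ by Proposition \ref{prop:exp}. For the second, Lemma \ref{lem:char}(c) gives $\sum_j\bar\rho_j^\pm=(Q+O(n^{-1/3}))/(P+O(n^{-1/3}))$ at $\zeta=1$, where $Q\asymp1$ and $P\asymp\eps$. By the first estimate, the truncation at $n^{2/3}$ removes only $O(n^{-2/3}\eps^{-3})=o(1/\eps)$.

\smallskip
\noindent\textbf{Step 2: a short window.} Fix a small $\eta>0$ and let $d=\min\{\eta\eps(t),t_n-t\}$. Let $\Sigma^+$ and $\Sigma^-$ be the compound Poisson processes that jump by at least $j$ at rates $B(t+d)\max\bar\pi_j^+$ and $k\min\bar\pi_j^-$, with the extrema taken over $[t,t+d]$. Matching quantiles of the jump measures, we can couple them with $X$ so that
\[
\Sigma^-(s)\le X(t+s)-k\le\Sigma^+(s)
\]
for $s\le d$, up to and including the first time that $X>B$. By \eqref{eq:smooth}, \eqref{eq:mom} and the monotonicity of $\bar\rho_j^\pm$ in time, $\Sigma^\pm$ have mean $k\alpha(t)(1+O(\eta)+o(1))$ and variance $O(k\eps^{-3})$ per unit time. By \eqref{eq:B}, $B(t+s)-k$ lies between two lines through the origin with slopes $kv(t)(1+O(\eta)+o(1))$.

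Tak\'acs' ballot theorem \cite[Section 13]{Tak} states that, for a nondecreasing compound Poisson process $\Sigma$ and $\beta>0$,
\[
\prob\{\Sigma(s)\le\beta s\text{ for all }s\le d\}=\E\Big(1-\frac{\Sigma(d)}{\beta d}\Big)^+ .
\]
Apply this to $\Sigma^+$ with the smaller slope and to $\Sigma^-$ with the larger one. Since $k\asymp\ell\eps^{-2}$, in both cases $\Sigma(d)/(\beta d)$ has variance $O(\eps/(\ell d))$. It follows that
\[
-C\eta-o(1)\le\prob_\CC\{X\le B\text{ on }[t,t+d]\}-\Big(1-\frac\alpha v\Big)\le C\eta+o(1)+C\Big(\frac{\eps}{\ell d}\Big)^{1/2}.
\]

\noindent\textbf{Step 3: later times.} Suppose $d=\eta\eps(t)$, as otherwise there are no later times. By \eqref{eq:smooth}, choose $c>0$ with $v-\alpha\ge2c/\eps$ on $[t_1,t_c)$. Put
\[
\omega=\ell(t_n)^{1/2},\qquad\theta(u)=\frac{\omega}{B(u)}\exp\Big(\frac{c\min\{u-t,d\}}{\eps(t)}\Big).
\]
Then $\theta(u)=o(\psi(u))$. Since $e^{j\theta}-e^{(j-1)\theta}\le\theta+j\theta^2e^{j\theta}$, the estimates \eqref{eq:B} and \eqref{eq:mom} give
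\[
\theta'+\sum_j\bar\pi_j^+\big(e^{j\theta}-e^{(j-1)\theta}\big)\le\theta\Big(-v+\frac c\eps+\alpha+o(1/\eps)\Big)\le0
\]
on $[t,t_n]$. So $e^{\theta X}$, stopped when $X$ first exceeds $B$, is a supermartingale starting from $e^\omega$. If it is stopped after time $t+d$, its value is at least $\exp(\omega e^{c\eta})$. This has probability at most $e^{-c\eta\omega}\to0$. Letting $n\to\infty$ and then $\eta\to0$ completes the proof.
\end{proof}

\subsection{Crossing probabilities}\label{sec:cross}
For a component $\DD$ of $\RG(t_n)$ and $t\in I_n$, let $\sigma_\DD(t)$ be the largest score of a component of $\RG(t)$ contained in $\DD$, or $-H(t)$ if there is none. Put
\[
\sigma_\DD^*(t)=\sup_{t\le u\le t_n}\sigma_\DD(u),\qquad W_y=\#\{\DD:\sigma^*_\DD(s_n)>y\}.
\]
Thus $W_0=0$ exactly when no component has positive score at any time in $I_n$.

\begin{Proposition}\label{prop:first}
If $\Lambda_n\to\Lambda<\infty$, then $\E W_y\to\Lambda e^{-y}$ for each fixed $y$.
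\end{Proposition}

We first deduce the theorem from this proposition.

\begin{proof}[Proof of Theorem \ref{thm:cross}]
Passing to a subsequence, assume $\Lambda_n\to\Lambda\in[0,\infty]$. Suppose $\Lambda<\infty$. Let $W$ be the number of components counted by $W_0$ that have at most $n^{2/3}$ vertices. By Lemma \ref{lem:one}, $W=W_0$ whp and $\E W\to\Lambda$. Whether $\DD$ is counted depends only on its own history. So, writing $(W)_j$ for the falling factorial and $\E^\rr$ for expectation under rates $\rr$, Lemma \ref{lem:palm} gives
\[
\E^\rr(W)_j=\E^\rr\sum_{\DD\text{ counted by }W}\E^{\rr_\DD}(W)_{j-1}.
\]
By \eqref{eq:rC}, $\rr_\DD\in\RR_n(D+C)$. Induction on $j$, for all $D$ at once, shows that $\E^\rr(W)_j\to\Lambda^j$ uniformly. Hence $W$ is asymptotically Poisson and $\prob\{W_0=0\}\to e^{-\Lambda}$. This holds for both $\rr_1^-$ and $\rr_1^+$. Components of size at most $K$ have negative score, so Lemma \ref{lem:couple} gives the theorem.

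If $\Lambda=\infty$, then for any constant $A$ we can increase $s_n$ until $\Lambda_n=A$. The probability in the theorem is therefore at most $e^{-A}+o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:first}]
Since $W_y$ is monotone in $y$, it suffices to show for fixed $y<y'$ that
\begin{equation}\label{eq:goal}
\int_y^{y'}\E W_s\,ds\to\Lambda(e^{-y}-e^{-y'}).
\end{equation}

\noindent\textbf{Step 1: last exits.} Let $\phi(x)$ be the length of $[y,y']\cap(-\infty,x)$, so that $\int_y^{y'}W_s\,ds=\sum_\DD\phi(\sigma_\DD^*(s_n))$. The function $\sigma_\DD$ is piecewise $C^1$ and jumps only upwards. Hence $\sigma_\DD^*$ is Lipschitz, with derivative $\sigma_\DD'\ind_{\{\sigma_\DD=\sigma_\DD^*\}}$ almost everywhere. When $\sigma_\DD\in[y,y']$, \eqref{eq:H} gives $\sigma_\DD'=-(1+o(1))v\ell$. Therefore
\begin{equation}\label{eq:area}
\int_y^{y'}W_s\,ds=\sum_\DD\phi(\sigma_\DD(t_n))+(1+o(1))\int_{I_n}v\ell\,N^*(t)\,dt,
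\end{equation}
where $N^*(t)$ is the number of $\DD$ with $\sigma_\DD(t)=\sigma_\DD^*(t)\in[y,y')$.

\smallskip
\noindent\textbf{Step 2: components near the curve.} Let $N_y(t)$ be the number of components of $\RG(t)$ with score at least $y$, and let $B=(H+y)/\psi$. By Lemma \ref{lem:one},
\begin{equation}\label{eq:Ny}
\E N_y(t)=(1+o(1))\frac{\vartheta\psi^{3/2}}{\eps^3}\,e^{-h_n-y}\cdot\frac{\psi e^{-\psi(\lceil B\rceil-B)}}{1-e^{-\psi}}=O(e^{-h_n}).
\end{equation}
In particular the first term on the right of \eqref{eq:area} has mean $o(1)$.

Cut $I_n$ at the times when $B$ is an integer. Since $B'\sim v\ell/\psi$, the pieces have length $O(\eps^3/\ell)$. By \eqref{eq:hn} and \eqref{eq:smooth}, the functions $\psi$, $B'$ and $\chi\ell e^{-h_n}/\eps$ vary by a factor $1+o(1)$ on each piece. So the last fraction in \eqref{eq:Ny} has average $1+o(1)$ on each complete piece. The incomplete pieces, at most two, contribute $o(1)$ to $\Lambda_n$ and to the next integral. By \eqref{eq:chi},
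\begin{equation}\label{eq:flux}
\int_{I_n}v\ell\,\Big(1-\frac\alpha v\Big)\E N_y(t)\,dt\to\Lambda e^{-y}.
\end{equation}

\noindent\textbf{Step 3: upper bound.} Let $N^\EE(t)$ count the components of $\RG(t)$ with score in $[y,y')$ for which $\EE$ holds. Then $N^*\le N^\EE$. Lemmas \ref{lem:palm} and \ref{lem:escape}, together with \eqref{eq:flux}, give
\begin{equation}\label{eq:NE}
\int_{I_n}v\ell\,\E N^\EE(t)\,dt\to\Lambda(e^{-y}-e^{-y'}).
\end{equation}
To see that the last error term in Lemma \ref{lem:escape} is harmless here, fix a large $A$. The times with $t_n-t\le A\eps/\ell$ contribute $O(Ae^{-\inf h_n})=o(1)$ to these integrals, and at all other times that term is $O(A^{-1/2})$. This proves the upper bound in \eqref{eq:goal}. By monotonicity it also shows that $\E W_s=O(1)$ for every fixed $s$ and $D$.

\smallskip
\noindent\textbf{Step 4: lower bound.} Let $\CC$ be a component of $\RG(t)$ with score in $[y,y')$. Let $\mathcal U$ be the union of those components of the remainder at time $t_n$ that are counted by the variable $W_{y-1}$ of the remainder. Call $\CC$ \emph{bad} if one of its families is linked to $\mathcal U$ by time $t_n$.

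Suppose that $\CC$ satisfies $\EE$ and is not bad, and let $\DD\supset\CC$. Any component at a time in $[t,t_n]$ that lies in $\DD$ and does not contain $\CC$ is a component of the remainder outside $\mathcal U$. Its score is therefore at most $y-1$. Thus $\DD$ is counted by $N^*(t)$, and different such $\CC$ give different $\DD$. So $N^\EE-N^*$ is at most the number of bad components.

Under $\prob_\CC$ the remainder has rates in $\RR_n(D+C)$. By Lemma \ref{lem:one}, whp $|\mathcal U|\le n^{2/3}W_{y-1}$, and by Step 3 this bound has mean $O(n^{2/3})$. The families of $\CC$ grow independently of the remainder, to an expected total size $O(|\CC|)=O(\ell\eps^{-2})$. Links between them and $\mathcal U$ can only form during $[t,t_n]$, which has length at most $\eps$. Hence
\[
\prob_\CC\{\CC\text{ is bad}\}\le o(1)+C\eps\cdot\ell\eps^{-2}\cdot n^{-1/3}=o(1)+C\ell e^{-\ell/3}=o(1).
\]
By \eqref{eq:Ny}, $\int_{I_n}v\ell\,\E N_y\,dt=O(1)$. So \eqref{eq:NE} also holds with $N^*$ in place of $N^\EE$, and \eqref{eq:goal} follows from \eqref{eq:area}.
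\end{proof}

\subsection{The envelope}
We return to $\BS$. We may assume $t_0<t_1<t_n$, increasing $t_1$ and $t_n$ if necessary. The next lemma shows that early times do not affect the envelope.

\begin{Lemma}\label{lem:early}
For every $y\in\mathbb R$, whp $\Xi(t)\le2\log\log n+y$ for all $t\in[t_0,t_1]$.
\end{Lemma}

\begin{proof}
Cut $[t_0,t_1]$ into $\lceil\log n\rceil$ equal cells. Here $\ell=\log n+O(1)$ and $\psi$ is Lipschitz. So, under the coupling of Lemma \ref{lem:couple}, a violation in the cell with right endpoint $s$ gives a component of $\RG(s;\rr_1^+)$ of size at least $k_s$, for a deterministic integer $k_s$ with
\[
\psi(s)k_s=\log n-\tfrac12\log\log n+O(1).
\]
By Lemma \ref{lem:sandwich} this has probability at most $n\bar\rho_{k_s}^+(s)/k_s$, which is $O(1/\log n)$ by Lemma \ref{lem:all}(b) and (d). Fix $\eta>0$. If $|s-t_*|\ge\eta$, then $\rho_k(s)\le C_\eta k^{-1}e^{-\psi k}$ by Lemma \ref{lem:all}(b) and Proposition \ref{prop:exp}, and the bound improves to $C_\eta(\log n)^{-3/2}$. The sum over all cells is at most $C\eta+o(1)$, and $\eta$ is arbitrary.
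\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For (a) and (b) we may assume $h(u)\to\infty$. In (a) this is automatic, and in (b) a bounded $h$ may be replaced by $\log u$. Put $\hat h(u)=\min\{h(u),3\log u\}$. This does not affect convergence of the integral. Let $h^-(u)$ and $h^+(u)$ be averages of $\hat h$ over $[u-1,u]$ and $[u,u+1]$ against a fixed smooth kernel. Then
\[
\hat h(u-1)\le h^-(u)\le\hat h(u)\le h^+(u)\le\hat h(u+1),\qquad(h^\pm)'(u)=O(\log u).
\]
As $\ell'=-3/\eps$, the functions $h_n=h^\pm\circ\ell$ satisfy \eqref{eq:hn} on $[t_1,t_n]$, with
\[
\Lambda_n^\pm\asymp\int_{\ell(t_n)}^{\ell(t_1)}ue^{-h^\pm(u)}du .
\]

(a) Here $\Lambda_n^-\to0$, so Theorem \ref{thm:cross} gives the bound on $[t_1,t_n]$. By monotonicity, $u^2e^{-h(u)}\le4\int_{u/2}^use^{-h(s)}ds\to0$. Thus $h(u)-2\log u\to\infty$, and Lemma \ref{lem:early} gives the bound on $[t_0,t_1]$.

(b) If $\ell(t_n)\to\infty$ slowly enough, then $\Lambda_n^+\to\infty$. So whp $\Xi(t)>\hat h(\ell(t))$ for some $t\in[t_1,t_n]$. By (a), whp $\Xi\le3\log\ell$ throughout. Hence $\Xi(t)>h(\ell(t))$ at that time.

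(c) The upper bound follows from (a). For the lower bound fix $\eta\in(0,1/2)$. Take a grid starting at $t_0$ and containing $t_1$, with mesh at most $\eta$ on $[t_0,t_1]$, and such that $\ell$ decreases by $\eta$ at each step from $t_1$ on. Between consecutive grid points $\ell/\psi$ varies by a factor $1+O(\eta)$. By monotonicity and Lemma \ref{lem:couple}, it suffices to show that whp $M=M_k(s;\rr_1^-)$ is positive at every grid point $s\le t_n$, where $k=\lceil(1-\eta)\ell(s)/\psi(s)\rceil$.

By Lemma \ref{lem:palm}, \eqref{eq:rC} and the monotonicity in Lemma \ref{lem:sandwich}, pairs of distinct components contribute at most $(\E M)^2$ to $\E M^2$. Chebyshev's inequality gives
\[
\prob\{M=0\}\le(\E M)^{-2}\,\E\sum_{|\CC|\ge k}|\CC|^2 .
\]
For $s\ge t_1$ this is $O(\ell^{5/2}e^{-\eta\ell})$ by Lemma \ref{lem:one}, and the sum over the grid tends to $0$ because $\ell(t_n)\to\infty$. For each of the boundedly many $s<t_1$, Lemmas \ref{lem:sandwich} and \ref{lem:all} show that both expectations are $n^{\eta+o(1)}$. So the bound tends to $0$ there as well.
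\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:max}]
Define $t_n'\le t_n$ by $\ell(t_n')=\max\{\ell(t_n),\sqrt{\log n}\}$. By Theorem \ref{thm:main}(a), whp $\Xi\le3\log\ell\le\frac32\log\log n$ on $(t_n',t_n]$. Lemma \ref{lem:early} covers $[t_0,t_1]$. On $[t_1,t_n']$ apply Theorem \ref{thm:cross} with $h_n=2\log\log n+y$. Since $\ell(t_n')=(1-3\gamma+o(1))\log n$ and $\chi$ is continuous at $t_c$,
\[
\Lambda_n=(1+o(1))\frac{\chi(t_c)e^{-y}}{3(\log n)^2}\int_{\ell(t_n')}^{\ell(t_1)}u\,du\ \to\ \chi(t_c)\,\gamma\big(1-\tfrac32\gamma\big)e^{-y}.\qedhere
\]
\end{proof}

\end{document}
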